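\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Across a Smooth Interface, No Representation\\ of Wave Propagators is Sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es and Demanet proved that the propagator of a wave equation with smooth coefficients has $O(N)$ significant entries in the curvelet frame, where $N$ is the number of unknowns. They asked what happens when the coefficients jump across a smooth interface, and expected sparsity to persist. We answer this question in the plane and determine the best possible rate.
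\begin{itemize}
\item There is a medium made of two homogeneous materials, separated by a $C^\infty$ curve, whose curvelet matrix is full. Along a sequence of resolutions, it takes $N^{2-o(1)}$ entries to approximate it within $1/10$ in operator norm.
\item No other basis or tight frame restores sparsity. Each of them needs $N^{7/4-o(1)}$ entries for some piecewise smooth medium. Wave atoms need at most $N^{7/4+o(1)}$ entries for every such medium.
\end{itemize}
The reason is that a smooth interface can scramble a grazing wave so thoroughly that only its temporal frequency is remembered.
\end{abstract}

\section{Introduction}

The subject of this paper is the matrix representation of the solution operator to
\begin{equation}\label{eq:wave}
w(x)\,\partial_t^2u=\nabla\cdot(H(x)\nabla u),\qquad u(0)=u_0,\quad \partial_tu(0)=0,\qquad x\in\R^2 .
\end{equation}
The function $w$ and the symmetric matrix $H$ are bounded above and below by positive constants. We call the medium \emph{piecewise smooth} if $w$ and $H$ are $C^\infty$, with bounded derivatives, off a locally finite union $\Gamma$ of smooth arcs. The operator $L=-w^{-1}\nabla\cdot H\nabla$, defined by its quadratic form, is self-adjoint on $L^2(w\,dx)$, and
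\[
u(t)=E(t)u_0,\qquad E(t)=\cos(t\sqrt L).
\]
The basic example is the \emph{two-phase medium}
\begin{equation}\label{eq:twophase}
L=-c(x)^2\Delta,\qquad c=1\ \text{ for } x_2>\gamma(x_1),\qquad c=c_*>1\ \text{ for } x_2<\gamma(x_1).
\end{equation}
Here $E(t)$ is the block of the first-order acoustic propagator that maps pressure to pressure.

\subsection{About sparsity}

Fix $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$ and $\chi(x)=1$ for $|x|\le10$. The cutoff $Q_\la=\chi(x)\chi(D/\la)$ retains about $N=\la^2$ degrees of freedom. Let $\Psi=(\psi_n)$ be a \emph{tight frame} of $L^2(\R^2)$, by which we mean that $\sum_n|\ip f{\psi_n}|^2=\|f\|^2$ for all $f$. Orthonormal bases are included. The propagator at resolution $\la$ has the matrix
\[
\mathbf E_{nn'}=\ip{Q_\la^*E(t)Q_\la\psi_{n'}}{\psi_n}.
\]
Let $\cN(\la,t,\tau)$ be the least number of nonzero entries of a matrix $B$ with $\|\mathbf E-B\|_{\ell^2\to\ell^2}\le\tau$. The matrix $B$ is arbitrary, and need not be a truncation of $\mathbf E$. The \emph{sparsity exponent} is
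\[
\fs(\Psi,L,t)=\limsup_{\la\to\infty}\frac{\log\cN(\la,t,1/10)}{\log N}.
\]
Exponent $1$ corresponds to a sparse matrix, and exponent $2$ to a full one.

\subsection{Curvelets and Interfaces}

For smooth media, the theorem of Cand\`es and Demanet \cite{CD} shows that curvelets have exponent $1$. In the last section of \cite{CD} they single out media with smooth interfaces as an important extension. They suggest that sparsity should survive, with each curvelet giving rise to a reflected and a refracted one. Our first result is that it can fail completely.

\begin{theorem}\label{thm:curvelets}
Let $\Psi$ be the curvelet frame and let $c_*>1$. There is $\gamma\in C_c^\infty(\R)$, as small as we wish in the $C^\infty$ topology, such that the two-phase medium \eqref{eq:twophase} has
\[
\fs(\Psi,L,t)\ge2\qquad\text{for every }0<t\le1 .
\]
\end{theorem}

This is the largest possible value, since only $N^{1+o(1)}$ rows and columns of the curvelet matrix are nonnegligible. The theorem holds equally for band-limited shearlets.

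\subsection{The Best Possible Representation}

One might hope that a different system would do for piecewise smooth media what curvelets do for smooth ones. The main result of the paper rules this out and identifies an optimal system.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $\Psi$ be the tight frame of wave atoms. For every piecewise smooth medium and all $\eps,A>0$,
\[
\cN(\la,t,\la^{-A})\le C\,N^{7/4+\eps}\qquad\text{for all large $\la$ and all }t\in\R .
\]
\item[(ii)] Let $\Psi$ be any tight frame. There is a piecewise smooth medium with $\fs(\Psi,L,t)\ge7/4$ for every $0<t\le1$. It is obtained from a two-phase medium with $\gamma\in C_c^\infty$ by a smooth change of coordinates.
\item[(iii)] Let $\Psi$ be any tight frame. There is a two-phase medium with $\gamma\in C_c^\infty$ and $\fs(\Psi,L,t)\ge3/2$ for every $0<t\le1$.
\end{enumerate}
\end{theorem}

Thus, for each $0<t\le 1$,
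\[
\inf_{\Psi}\ \sup_{L\text{ piecewise smooth}}\fs(\Psi,L,t)=\frac74 .
\]
No localization or structure of any kind is assumed of $\Psi$ in (ii) and (iii).

\subsection{Strategy}

The upper bound uses only that $E(t)$ commutes with $L$. For the lower bounds we show that essentially nothing else can be used.
\begin{itemize}
\item We carve into a flat interface a shallow well, in which a grazing beam is totally reflected $M$ times. Each of the $M$ mirrors is covered with small convex arcs, which we call lenslets. The propagator becomes a sum of $\la^3$ branches, one for each itinerary.
\item We give the lenslets independent random heights. The travel times are then equidistributed down to the wavelength, and the branches are almost orthogonal. This controls the coefficients of the propagator in any frame chosen beforehand.
\item We apply a random change of coordinates. By the restriction theorem for the parabola, a fixed frame can then resolve the conserved frequency only to within $\la^{1/2}$.
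\end{itemize}

\subsection{Inspiration and Relation to Other Work}

The description of propagators by wave packets goes back to C\'ordoba and Fefferman \cite{CF} and Smith \cite{Smith}. After \cite{CD}, sparsity was established for shearlets \cite{GL} and wave atoms \cite{DY2}. Wave packet methods have been extended to coefficients of limited smoothness, typically $C^{1,1}$ \cite{Smith,ADSU,HR}; see \cite{RS} for recent work. At interfaces, reflection and transmission are classical for transversal rays \cite{Taylor1}, and applications usually avoid glancing rays \cite{CHKU}. We know of no earlier determination of the sparsity exponent in the presence of an interface, for curvelets or for general frames.

It is well known that glancing rays cause trouble. Taylor \cite{Taylor2} found pathologies at points where a boundary is flat to infinite order, and Ivanovici \cite{Iv} showed that repeated grazing reflections spoil the Euclidean Strichartz estimates.

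Several of our tools are borrowed. The lenslets form a dispersing billiard \cite{Sinai}, and we find its orbits by the contraction argument of the anti-integrable limit \cite{AA}. The expansion of a WKB state \cite{Lax} into branches labelled by words is standard in quantum chaos \cite{AN}. The use of random perturbations to decorrelate such branches appears in \cite{IV}. Wave atoms are due to Demanet and Ying \cite{DY1}.

\subsection{Significance}

\begin{itemize}
\item \emph{Universal representations.} The attraction of curvelets is that one frame serves all smooth media. Theorem \ref{thm:main} shows that no such frame exists once layers are allowed.
\item \emph{Fast solvers.} It is proposed in \cite{CD} to precompute the matrix of $E(t)$ and apply it in $O(N)$ operations. For piecewise smooth media the worst-case cost of this approach is at least $N^{7/4-o(1)}$, in any frame. This exceeds the $N^{3/2}$ operations of explicit time stepping with a fixed number of points per wavelength.
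\end{itemize}

\subsection{Contents}

Section 2 recalls the two frames and proves the upper bound. Section 3 explains the exponents informally. Section 4 constructs the well and a parametrix in it, and Section 5 estimates the coefficients of this parametrix. Section 6 proves the lower bounds, and Section 7 discusses their scope. The proofs of two lemmas of geometrical optics are in Section 8.

\section{Curvelets and Wave Atoms}

Throughout, a quantity is \emph{negligible} if it is $O(\la^{-A})$ for every $A$.

\subsection{Definitions}

A curvelet $\psi_\mu$ has a frequency $k_\mu\ge1$, a center $x_\mu$ and a unit codirection $e_\mu$; see \cite{CD}. We use only the tight frame property and the following two facts. First, $\hat\psi_\mu$ is supported where $1+|\xi|\asymp k_\mu$. Second, for all $l$ and $A$,
\begin{equation}\label{eq:curvelet}
|(e_\mu^\perp\cdot\nabla)^l\psi_\mu(x)|\le C_{l,A}\,k_\mu^{3/4+l/2}\big(1+k_\mu|e_\mu\cdot(x-x_\mu)|+k_\mu^{1/2}|x-x_\mu|\big)^{-A}.
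\end{equation}
Both facts also hold for real curvelets and band-limited shearlets. Up to constants, they survive a fixed dilation of the plane.

For wave atoms \cite{DY1}, tile the frequency plane by dyadic squares, with sidelength comparable to $k^{1/2}$ where $1+|\xi|\asymp k$. Take smooth windows adapted to the doubled squares, whose squares sum to one. Multiply each window by the normalized Fourier basis of its doubled square. This gives a tight frame $(\psi_\mu)$. If $\xi_\mu$ is the center of the square and $k_\mu=1+|\xi_\mu|$, then
\begin{equation}\label{eq:atom}
|\nabla^l(e^{-i\xi_\mu\cdot x}\psi_\mu)|\le C_{l,A}\,k_\mu^{(1+l)/2}\big(1+k_\mu^{1/2}|x-x_\mu|\big)^{-A}.
\end{equation}
For each square, the centers $x_\mu$ form a lattice of mesh comparable to $k_\mu^{-1/2}$.

\subsection{Proof of Theorem \ref{thm:main}(i)}

Atoms with $k_\mu\ge C\la$ are annihilated by $Q_\la$. Discard also those with $|x_\mu|\ge\la^\eps$, and those with $k_\mu\ge\la^{3/4}$ whose center is outside a large fixed ball. The sum of $\|Q_\la\psi_\mu\|^2$ over the discarded atoms is negligible, and $O(\la^2)$ atoms remain if $\eps$ is small.

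Call a remaining atom \emph{exceptional} if $k_\mu\le\la^{3/4}$ or $\operatorname{dist}(x_\mu,\Gamma)\le\la^\eps k_\mu^{-1/2}$. There are $O(\la^{3/2+2\eps})$ of them. We keep their rows and columns in full, which takes $O(\la^{7/2+2\eps})$ entries.

For any other atom, cut $Q_\la\psi_\mu$ off smoothly to the disc of radius $\frac12\la^\eps k_\mu^{-1/2}$ about $x_\mu$. The change is negligible, and the result $v_\mu$ is supported away from $\Gamma$. Put $\omega_\mu=H(x_\mu)\xi_\mu\cdot\xi_\mu/w(x_\mu)$. On the disc, $H(x)\xi_\mu\cdot\xi_\mu/w(x)-\omega_\mu=O(\la^\eps k_\mu^{3/2})$. By \eqref{eq:atom} and Leibniz's rule,
\[
\|(L-\omega_\mu)^lv_\mu\|\le C_l\,\la^{(3/2+\eps)l}\qquad\text{for every }l,
\]
and the same is true of $v_\mu/w$. So, up to negligible errors, both functions have their $L$-spectrum within $\la^{3/2+2\eps}$ of $\omega_\mu$. Since
\[
\ip{E(t)v_{\mu'}}{v_\mu}=\ip{E(t)v_{\mu'}}{v_\mu/w}_{L^2(w\,dx)},
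\]
the entry $\mathbf E_{\mu\mu'}$ is negligible unless $|\omega_\mu-\omega_{\mu'}|\le2\la^{3/2+2\eps}$.

Fix $\mu'$ and a dyadic size $k$ for $k_\mu$. There are $O(k)$ possible centers $x_\mu$. For each of them, the admissible frequency squares lie in an elliptical annulus of area $O(\la^{3/2+2\eps})$, so there are $O(\la^{3/2+2\eps}/k)$ of them. Summing over $k$ and $\mu'$ gives $O(\la^{7/2+2\eps}\log\la)$ entries. The entries left out are negligible and polynomially many. \qed

\section{Heuristics}

This section is not used in the proofs.

\subsection{Grazing rays see rough mirrors}

Let a beam meet the interface at a tiny angle $\theta$. Ripples of slope comparable to $\theta$ deflect it by a fixed proportion of that angle. If $\theta$ is a high negative power of $K$, such ripples can have length a small negative power of $K$ and still be small in $C^d$. They can be shaped so that each reflection cuts the beam into $K$ pieces and widens each piece to the full beam. After $M$ reflections there are $K^M$ overlapping waves.

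The order of the choices matters. The smoothness $d$ determines $\theta$ as a power of $K$. We may then take $M$ as large as we like, and a frequency $\la=K^{M/3}$. On the scale of $\la$, both $K$ and $1/\theta$ are then $\la^{o(1)}$. The thin grazing beam therefore carries $N^{1-o(1)}$ degrees of freedom.

\subsection{What is conserved}

The medium does not depend on time, so temporal frequency is conserved. Suppose that a frame resolves this frequency to within $\Delta k$, and that everything else is scrambled. Its matrix then has $N^2\Delta k/\la$ entries.

Curvelets have $\Delta k\approx\la$, which gives $N^2$. Plane waves in a homogeneous region have $\Delta k\approx1$, which gives $N^{3/2}$. If the speed varies in a way unknown to the frame, a packet of length $b$ has $\Delta k\approx b^{-1}+\la b$. The best choice is $b=\la^{-1/2}$, which gives $N^{7/4}$.

\section{Propagation in a Scalloped Well}\label{sec:well}

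Fix an integer $d\ge2$ and a number $\delta>0$ below a small absolute constant. For a large integer $K$ put
\[
\alpha=K^{-2},\qquad \ell=K^{-3},\qquad \theta=K^{-4d-1},\qquad \kappa=\theta^{-10},\qquad \la=K^{M/3}.
\]
Here $M$ is a fixed multiple of $3$, so large that $\kappa\le\la^\delta$. Fix also $T>M+1$.

Limits are taken as $K\to\infty$. Implied constants may depend on $d,\delta,M,T,c_*$, but the constant in an exponent $O(\delta)$ is always absolute. We write $X\lap Y$ for $X\lesssim\la^{O(\delta)}Y$.

\subsection{The interface}

We describe the geometry in the stretched coordinates $(s,y)=(x_1,x_2/\theta)$, and slopes refer to these coordinates. Let
\[
p(s)=\tfrac12(s-\tfrac12)(s-M-\tfrac12).
\]
The \emph{central ray} is the broken line through the points $(m,p(m))$, $0\le m\le M+1$, prolonged indefinitely at both ends. Its slope after the $m$th point is $\bar\eta_m=p'(m)+\frac12$. It lies strictly above the graph of $\min(p,0)$, except at $s=1,\dots,M$. Choose $g_0\in C_c^\infty(0,M+1)$ with the same property, such that $g_0\le0$ and $g_0=p$ on $[\frac34,M+\frac14]$.

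Let $\cA=\{b\in\Z:|b|\le RK\}$, where the constant $R$ is fixed below. For $1\le m\le M$ and $b\in\cA$, the \emph{lenslet} $(m,b)$ is the arc
\begin{equation}\label{eq:lenslet}
s=m+\ell(2b+\sigma),\qquad y=p(s)+\alpha\ell\,(h_{m,b}-\sigma^2/2),\qquad|\sigma|\le1 .
\end{equation}
The heights $h_{m,b}$ are independent random variables with a fixed smooth density supported in $(0,1)$. The lenslets with a given $m$ form the $m$th \emph{mirror}. The same formula for larger $|\sigma|$ defines the \emph{extended} lenslet.

Choose cutoffs $\chi_1,\chi_2$ with values in $[0,1]$ and $l$th derivatives $O(K^l)$. The first is supported in $(-1,1)$ and equals $1$ for $|\sigma|\le1-1/K$. The second is supported in $|\sigma|\le1-2/K$ and equals $1$ for $|\sigma|\le1-3/K$. Set
\[
g=g_0+\alpha\ell\sum_{m,b}\chi_1(\sigma)(h_{m,b}-\sigma^2/2),
\]
where in each term $\sigma$ is the coordinate \eqref{eq:lenslet}. Then
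\begin{equation}\label{eq:g}
g\le0,\qquad g=g_0+O(\alpha\ell),\qquad g'=g_0'+O(1/K),\qquad\|\theta g\|_{C^d}\lesssim1/K .
\end{equation}
In this section $L$ is any two-phase medium \eqref{eq:twophase} with $\gamma\le0$ everywhere and $\gamma=\theta g$ on $[0,M+1]$. Nothing will depend on the values of $\gamma$ elsewhere.

\subsection{The rays}

Sources are placed in the box $\cZ=\{|s|\le\alpha,\ |y-p(0)|\le\alpha\}$. A reflection is \emph{regular} if it takes place on a lenslet with $|\sigma|\le1-1/K$. There the interface has slope $p'(s)-\alpha\sigma$.

Consider a ray that leaves $\cZ$ with slope within $\alpha$ of $\bar\eta_0$. By induction, as long as its reflections are regular, it stays within $O(\alpha)$ of the central ray in position and slope, with a constant independent of $R$. We fix $R$ so large that such a ray always lands on the next mirror.

For $0\le m\le M$ let
\[
\cD_m=\{m+\tfrac14\le s\le T+1,\ \ |y-p(m)-\bar\eta_m(s-m)|\le R'\alpha\}.
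\]
We fix $R'$ so large that the rays leaving mirror $m$, and also mirror $m+1$, lie in the middle half of this strip. The \emph{normalized variables} are the heights $h$, the coordinates $(s/\alpha,(y-p(0))/\alpha)$ of $z\in\cZ$, and the coordinates $(s,(y-p(m)-\bar\eta_m(s-m))/\alpha)$ of $x\in\cD_m$.

\begin{lemma}\label{lem:rays}
There is a constant $R''$ with the following property. For every word $a=(a_1,\dots,a_m)\in\cA^m$, every $z\in\cZ$ and every $x\in\cD_m$, exactly one broken path from $z$ to $x$ is reflected in turn by the extended lenslets $(i,a_i)$, at parameters $|\sigma_i|\le R''$. Let $\phi_a(x,z)$ be its Euclidean length.
\begin{enumerate}
\item The $\sigma_i$ and $\phi_a$ are bounded holomorphic functions of the normalized variables, on a complex neighborhood of fixed size. They depend on $h$ only through the $h_{i,a_i}$. For real arguments,
\begin{equation}\label{eq:phase}
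|\nabla_x\phi_a|=|\nabla_z\phi_a|=1,\qquad \partial\phi_a/\partial h_{i,a_i}=-(1+o(1))\,\theta^2\alpha\ell .
\end{equation}
\item Let $a\ne b$ be words of length $M$ whose longest common ending has $j$ letters. Then
\begin{equation}\label{eq:sep}
K^{-j}/\kappa\le|\nabla_x\phi_a-\nabla_x\phi_b|\lesssim K^{-j}.
\end{equation}
The upper bound holds on the complex $1/\kappa$-neighborhood of $\cD_M\times\cZ$. The lower bound holds at real points where all reflections of both paths are regular. The same statement holds for $\nabla_z$ and common beginnings.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:app1}.

\subsection{Main result}

Fix a nonzero $W_0\in C_c^\infty(-1,1)$ and put $W(k)=(K/\la)^{1/2}W_0(K(k/\la-1))$. Fix $\zeta\in C_c^\infty(-\frac18,\frac18)$ equal to $1$ near $0$. The \emph{pulse} with phase $\phi$ and amplitude $A$ is
\begin{equation}\label{eq:pulse}
\zeta(x_1-t)\int e^{ik(\phi-t)}A(x,k)W(k)\,dk .
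\end{equation}
Our amplitudes are symbols in $k$, and our phases are $x_1+O(\alpha)$. Integration by parts in $k$ shows that the pulse is bounded by the size of the amplitude times
\begin{equation}\label{eq:profile}
C_l\,(\la/K)^{1/2}(1+\la|\phi-t|/K)^{-l}\qquad\text{for every }l.
\end{equation}
In particular the factor $\zeta$ has a negligible effect.

Let $\omega(\sigma)$ be the unit vector of slope $\bar\eta_0+\alpha\sigma$, let $\vartheta(\sigma)$ be its Euclidean angle, and fix a nonzero $\chi_0\in C_c^\infty(-1,1)$. The initial datum is
\[
f^0(x)=\frac{e^{i\pi/4}}{2\sqrt{2\pi\alpha\theta}}\iint e^{ikx\cdot\omega(\sigma)}\chi_0(\sigma)\,k^{1/2}W(k)\,d\vartheta(\sigma)\,dk .
\]
By Plancherel's theorem we may normalize $W_0$ so that $\|f^0\|\to1$. The function $f^0$ is negligible outside a disc $|x|\le\la^{-1+O(\delta)}$. Let $f$ be a smooth truncation of $f^0$ to $|x|\le\la^{-1/2}$, and put $f_z=f(\cdot-z)$. Finally let $\varpi\ge0$ be a smooth bump adapted to the middle half of $\cZ$, with $\int\varpi^2\,dz=1$.

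\begin{proposition}\label{prop:parametrix}
For $a\in\cA^M$ and $M+1\le t\le T$ there are functions
\begin{equation}\label{eq:Ua}
U_a(t,x,z)=\varpi(z)\,\zeta(x_1-t)\int e^{ik(\phi_a(x,z)-t)}A_a(x,z,k)W(k)\,dk
\end{equation}
with the following properties.
\begin{enumerate}
\item The amplitude $A_a$ depends on $h$ only through the $h_{i,a_i}$. It is supported in the middle half of $\cD_M$, where all $|\sigma_i|\le1-2/K$. Its derivatives of order $l$ in $(x,z,h,\log k)$ are $\lesssim\la^{-3/2+O(\delta)(l+1)}$.
\item With probability $1-o(1)$, the sum $U=\sum_aU_a$ satisfies, uniformly in $t$ and in $L$,
\begin{equation}\label{eq:pairing}
\|U(t)\|_{L^2(\R^4)}=1+o(1),\qquad\int\varpi(z)\ip{E(t)f_z}{U(t,\cdot,z)}\,dz=\tfrac12+o(1).
\end{equation}
\end{enumerate}
\end{proposition}

Part 1 and \eqref{eq:profile} give
\begin{equation}\label{eq:size}
|U_a|\lap\la^{-1},\qquad\|U_a(t,\cdot,z)\|\lap\la^{-3/2}\varpi(z),
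\end{equation}
and $U_a$ is negligible unless $|\phi_a-t|\le\la^{-1+O(\delta)}$. Note that there are $O(K^M)=O(\la^3)$ words.

\subsection{The parametrix}

We measure solutions in the conserved norm
\[
\|u\|_e^2=\la^{-2}\int\big(|\nabla u|^2+c^{-2}|\partial_tu|^2\big)\,dx .
\]
Fix $z$. The rays from $z$ with itinerary $a\in\cA^m$ form a pencil, parametrized by the coordinate $\sigma$ of the last reflection. For the empty word, $\sigma$ is the parameter in $\omega(\sigma)$. Put
\[
\fa_m=(\alpha\theta)^{-1/2}K^{-m/2}.
\]
We say that an amplitude on $\cD_m$ has \emph{size} $\fa$ if it is $O(\fa)$, its derivatives of order $l$ in $(x,z,h)$ are $O(\fa\la^{O(\delta)l})$, and the same holds after applying powers of $k\partial_k$.

\begin{lemma}\label{lem:wkb}
For each word $a$ of length $m\le M$ there is a pulse $u_a$ with phase $\phi_a$ and amplitude of size $\fa_m$. It depends only on the heights $h_{i,a_i}$, and it is carried by rays with all $|\sigma_i|\le1-2/K$. These pulses have the following properties.
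\begin{enumerate}
\item For the empty word, the amplitude is $\frac12(\alpha\theta)^{-1/2}|x-z|^{-1/2}\chi_0(\sigma)+O(\la^{-1/2})$.
\item For $m<M$ we can write $u_a=v_a+\sum_{b\in\cA}u_a^b$ near time $m+\frac12$. The exact solution with the Cauchy data of $u_a^b$ at time $m+\frac12$ equals $u_{ab}$ at time $m+\frac32$, up to $O(\la^{-10})$ in $\|\cdot\|_e$.
\item The remainder $v_a$ is a pulse with phase $\phi_a$ and amplitude of size $\fa_m$. It depends only on the $h_{i,a_i}$ and on the heights of mirror $m+1$, and $\|v_a\|_e^2\lesssim K^{-m-1}$.
\item For $m=M$, the pulse $u_a$ is within $O(\la^{-10})$ of an exact solution on $[M+\frac12,T]$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:app2}. The remainder $v_a$ is the part of the wave that is about to hit the joints between lenslets. We remove it in mid-flight and never need to follow it.

We record one more fact. By \eqref{eq:phase}, the phase $k\phi_a$ has derivative at least $\la/\kappa$ in absolute value with respect to $h_{i,a_i}$. Integrating by parts against the smooth density shows that
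\begin{equation}\label{eq:meanzero}
\text{the mean of $v_a$ or $U_a$ in any one height $h_{i,a_i}$ is negligible,}
\end{equation}
together with its first derivatives, and uniformly in the other variables.

\subsection{Proof of Proposition \ref{prop:parametrix}}

Define $U_a$ by multiplying the amplitude of $u_a$ by $\varpi(z)k/\la$. Then part 1 holds, and $U_a=\varpi\cdot(i/\la)\partial_tu_a$ up to a negligible error.

Let $u=e^{-it\sqrt L}f_z$. On the support of $f_z$ we have $L=-\Delta$, so
\[
\|(\sqrt L-\la)f_z\|\le\la^{-1}\|(L-\la^2)f_z\|\lesssim\la/K .
\]
Hence $(i/\la)\partial_tu=u+o(1)$ in $L^2$ for all $t$. Moreover, the Cauchy data of $u$ at $t=0$ are within $o(1)$ of those of the free wave $u^0=e^{-it|D|}f^0(\cdot-z)$.

By nonstationary phase, $u^0(t)$ is negligible outside the $\la^{-1/3}$-neighborhood of the arc $\{z+t\omega(\sigma)\}$. For $-T\le t\le\frac12$ this neighborhood lies above the interface. The energy inequality gives $\|u-u^0\|_e=o(1)$ for these times. By stationary phase in $\vartheta$ and Lemma \ref{lem:wkb}(1), $\|u^0-u_\emptyset\|_e=o(1)$ at time $\frac12$.

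We now apply Lemma \ref{lem:wkb} once for each mirror and use conservation of energy. For $M+1\le t\le T$ this gives
\[
\Big\|u(t)-\sum_{a\in\cA^M}u_a(t)\Big\|_e\le o(1)+\sum_{m<M}\Big\|\sum_{a\in\cA^m}v_a(m+\tfrac12)\Big\|_e .
\]
If $a\ne a'$ have the same length, choose $i$ with $a_i\ne a_i'$. Then $v_{a'}$ does not depend on $h_{i,a_i}$, so $\E\ip{v_a}{v_{a'}}_e$ is negligible by \eqref{eq:meanzero}. Consequently
\[
\E\Big\|\sum_{a\in\cA^m}v_a\Big\|_e^2\lesssim K^m\cdot K^{-m-1}=1/K .
\]
Integrate against $\varpi^2\,dz$ and use Markov's inequality. With probability $1-o(1)$, and for all $t$ at once,
\[
U(t,x,z)=\varpi(z)\,e^{-it\sqrt L}f_z(x)+o(1)\qquad\text{in }L^2(\R^4).
\]
Since $U$ is supported where $c=1$, its norm is $1+o(1)$. Finally, $E(t)f_z=\frac12(u(t)+u(-t))$. Up to $o(1)$, the wave $u(-t)$ lives in $x_1<0$, whereas $U$ lives in $x_1>M$. This proves \eqref{eq:pairing}. \qed

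\section{Representation of the Scattered Wave}\label{sec:rep}

We first bound the square sums $\sum_a|\ip{U_a}V|^2$ for test functions $V$. We then show that the sum $U$ obeys the same bounds.

\subsection{Equidistribution of travel times}

A \emph{cylinder of type $(i,j)$}, with $i+j\le M$, is the set of words in $\cA^M$ whose first $i$ letters and last $j$ letters are prescribed.

\begin{lemma}\label{lem:equi}
There is an event $\cE$, whose complement has negligible probability, on which
\[
\#\{a\in\cW:|\phi_a(x,z)-\tau|\le1/\la\}\lap1+K^{M-i-j}/\la
\]
for all $(x,z)\in\cD_M\times\cZ$, all $\tau\in\R$, and every cylinder $\cW$ of every type $(i,j)$.
\end{lemma}

\begin{proof}
Fix $x,z,\tau,\cW$, and let $Y$ count the words $a\in\cW$ with $|\phi_a-\tau|\le4/\la$. For an integer $q$, expand $\E Y^q$ as a sum over words $a^1,\dots,a^q$.

Suppose $a^1,\dots,a^{l-1}$ are given. At most $q^M$ words $a^l$ use only lenslets that already occur in them. Any other word involves a new height. Conditionally on all the other heights, its event has probability $O(\kappa/\la)$, by \eqref{eq:phase}. Therefore
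\[
\E Y^q\le(q^M+C\kappa|\cW|/\la)^q .
\]
Since $q$ is arbitrary, $Y\le\la^\delta(1+\kappa|\cW|/\la)$ except with negligible probability. The phases are bounded, and $1$-Lipschitz in $x$ and in $z$. So it suffices to take a union bound over all cylinders and over a $1/\la$-net of $(x,z,\tau)$.
\end{proof}

\subsection{Near orthogonality of the branches}

For integers $\la/2\le k\le2\la$, let $P_k$ be the Fourier projection in $x$ onto the shell
\[
\{\xi:\ k\le|\xi|<k+1,\ |\xi_2|\le\xi_1\},
\]
and let $P=\sum_kP_k$. Let $\Pi$ be the Fourier projection in $(x,z)$ onto $\{(\xi,\xi'):||\xi|-|\xi'||\le\la^{C_0\delta}\}$, where $C_0$ is a large absolute constant.

\begin{lemma}\label{lem:gram}
The norms of $(1-P)U_a$ and $(1-\Pi)U_a$ are negligible. On $\cE$, for all $t$, all $z$, all $F\in L^2(\R^2)$ and all $V\in L^2(\R^4)$,
\begin{align}
\sum_a|\ip{U_a(t,\cdot,z)}F|^2&\lap\la^{-2}\varpi(z)^2\|F\|^2,\label{eq:gram1}\\
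\sum_a|\ip{U_a(t)}V|^2&\lap\la^{-3}\|\Pi V\|^2+\la^{-30}\|V\|^2.\label{eq:gram2}
\end{align}
\end{lemma}

\begin{proof}
The claim about $P$ follows from nonstationary phase, since $k\nabla_x\phi_a=\la(1,0)+o(\la)$.

By \eqref{eq:phase}, the term in $k^2$ cancels when $\Delta_x-\Delta_z$ is applied to $e^{ik\phi_a}$ times an amplitude. So each application of this operator to $U_a$ costs only $\la^{1+O(\delta)}$. Its symbol has modulus at least $\frac12\la\,||\xi|-|\xi'||$ for $|\xi|\ge\la/2$. This gives the claim about $\Pi$.

We now estimate the Gram matrices. Let $a\ne b$ have a longest common ending of $j$ letters. The $x$-integral of $U_a\overline{U_b}$ is a superposition of oscillatory integrals with phases $k\phi_a-k'\phi_b$, where $k,k'\asymp\la$. Integrate by parts along the vector field $\nabla_x^\perp\phi_a$. The derivative of the phase along this field is $-k'D$, where
\[
D=\nabla_x^\perp\phi_a\cdot(\nabla_x\phi_b-\nabla_x\phi_a).
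\]
Both gradients are unit vectors close to $(1,0)$. So \eqref{eq:sep} gives $|D|\gtrsim K^{-j}/\kappa$ on the common support. By \eqref{eq:sep} and Cauchy's estimates, the derivatives of $D$ of order $l$ are $O(K^{-j}\kappa^l)$. Each integration by parts therefore gains $K^j\la^{-1+O(\delta)}$.

It follows that there is an integer $i\le M/3$, with $K^{-i}\lap1/\la$, such that the $x$-integral is negligible unless $a$ and $b$ have the same last $i$ letters. In the same way, the $z$-integral is negligible unless they have the same first $i$ letters.

Fix $z$, and suppose that the last $i$ letters agree. By \eqref{eq:sep}, $\phi_a-\phi_b$ varies by $\lap1/\la$ as $x$ runs over $\cD_M$. The product $U_a\overline{U_b}$ is then negligible unless $|\phi_a-\phi_b|\lap1/\la$ at a fixed reference point $x^0$. For a given $a$, Lemma \ref{lem:equi} leaves $\lap1+K^{M-i}/\la\lap\la$ choices of $b$. By \eqref{eq:size}, the Gram matrix of the $U_a(t,\cdot,z)$ has row sums $\lap\la^{-2}\varpi(z)^2$. Schur's test gives \eqref{eq:gram1}.

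In $L^2(\R^4)$, both the first and the last $i$ letters must agree. Then $\phi_a-\phi_b$ varies by $\lap1/\la$ over all of $\cD_M\times\cZ$. Only $\lap1+K^{M-2i}/\la\lap1$ choices of $b$ remain, so the Gram matrix has norm $\lap\la^{-3}$. Apply this bound to $\Pi V$ to obtain \eqref{eq:gram2}.
\end{proof}

\subsection{Curvelet coefficients}

\begin{lemma}\label{lem:curv}
Let $(\psi_\mu)$ be the curvelet frame, and put $G_{\mu'}(z)=\varpi(z)\ip{f_z}{\psi_{\mu'}}$. On $\cE$, for all $t,\mu,\mu'$,
\[
\sum_a|\ip{U_a(t)}{\psi_\mu\otimes G_{\mu'}}|^2\lap\la^{-4}(\|G_{\mu'}\|+\la^{-10})^2 .
\]
\end{lemma}

\begin{proof}
By the frequency supports, all terms are negligible unless $k_\mu\asymp k_{\mu'}\asymp\la$. Let $B_\mu$ be the box centered at $x_\mu$ with side $\la^{-1+C\delta}$ along $e_\mu$ and side $\la^{-1/2+C\delta}$ across it, for a suitable absolute $C$. By \eqref{eq:curvelet} and the localization of $f$, the functions $\psi_\mu$ and $G_{\mu'}$ are negligible outside $B_\mu$ and $B_{\mu'}$. A derivative along $e_\mu^\perp$, or $e_{\mu'}^\perp$, costs at most $\la^{1/2}$ in the pointwise bounds for these functions.

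Consider a word $a$ whose term is not negligible. Then $B_\mu\times B_{\mu'}$ contains a point of the support of $U_a$ at which $|\phi_a-t|\lap1/\la$. Since the boxes are small, all reflections of the path at $(x_\mu,x_{\mu'})$ are regular. The derivatives of $\phi_a$ of order $l$ are $O(\kappa^l)$, so integration by parts along $e_\mu^\perp$ and $e_{\mu'}^\perp$ forces
\[
|e_\mu^\perp\cdot\nabla_x\phi_a|+|e_{\mu'}^\perp\cdot\nabla_z\phi_a|\lap\la^{-1/2}\qquad\text{at }(x_\mu,x_{\mu'}).
\]
Taylor's formula then gives $|\phi_a(x_\mu,x_{\mu'})-t|\lap1/\la$.

By the lower bound in \eqref{eq:sep}, all such words lie in a single cylinder of type $(i,i)$ with $K^{-i}\lap\la^{-1/2}$. By Lemma \ref{lem:equi} there are $\lap\la$ of them. Up to a negligible error, each has a term of modulus at most
\[
\|U_a\|_\infty\,\|\psi_\mu\|_{L^1}\,|B_{\mu'}|^{1/2}\|G_{\mu'}\|\lap\la^{-1}\la^{-3/4}\la^{-3/4}\|G_{\mu'}\| .
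\]
Squaring and summing gives the lemma.
\end{proof}

\subsection{From the branches to their sum}

We use the Marcinkiewicz--Zygmund inequality \cite{PG}. For independent, mean zero random vectors $Y_b$ in a Hilbert space and $q\ge1$, it states that
\[
\E\Big\|\sum_bY_b\Big\|^{2q}\le C_q\,\E\Big(\sum_b\|Y_b\|^2\Big)^q .
\]

\begin{lemma}\label{lem:sum}
Let $\mathsf T_i$ be countably many nonrandom linear maps from $L^2(\R^4)$ into Hilbert spaces. Assume that $\sum_i\|\mathsf T_iV\|^2\le\la^A\|V\|^2$ for a fixed $A$. Assume also that on $\cE$ we have $\sum_a\|\mathsf T_iU_a(t)\|^2\le1$ for all $i$ and $t$. Then, with probability $1-o(1)$,
\[
\|\mathsf T_iU(t)\|\le\la^\delta\qquad\text{for all $i$ and all }t\in[M+1,T].
\]
The $o(1)$ is uniform over all such families.
\end{lemma}

\begin{proof}
Fix $t$. Let $\E_m$ denote integration in $h_{m,a_m}$, and put $U_a^\circ=\prod_m(1-\E_m)U_a$. By \eqref{eq:meanzero}, $U_a^\circ-U_a$ is negligible. Each $U_a^\circ$ depends only on its own $M$ heights, and has mean exactly zero in each of them.

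Apply the Marcinkiewicz--Zygmund inequality to the sum over $a_1$, conditionally on the other mirrors. Then apply it to the sum over $a_2$, regarding the terms as vectors indexed by $a_1$, and so on. After $M$ steps we obtain
\[
\E\Big\|\mathsf T_i\sum_aU_a^\circ\Big\|^{2q}\lesssim\E S_i^{2q},\qquad S_i^2=\sum_a\|\mathsf T_iU_a^\circ\|^2 .
\]
On $\cE$ we have $S_i\le2$. In all cases $\sum_iS_i^2\le\la^{A+1}$, by \eqref{eq:size}. Since the complement of $\cE$ has negligible probability, $\sum_i\E S_i^{2q}\lesssim\la^{A+1}$.

By Markov's inequality, $\sup_i\|\mathsf T_iU(t)\|\le\la^\delta/2$ except with probability $O(\la^{A+1-2q\delta})$. As $q$ is arbitrary, this probability is negligible. Finally $\|\partial_tU\|\le\la^5$, so a union bound over a net of times completes the proof.
\end{proof}

\section{Proof of the Lower Bounds}

\subsection{Assembling the medium}

For $j\ge1$ take $d_j=j+1$ and a sequence $\delta_j\to0$, and choose $M_j$ as in Section \ref{sec:well}. Put $\varrho_j=2^{-j-1}/(M_j+1)$ and $T_j=1/\varrho_j$. Let $g_j$ be the random well with these parameters and with $K=K_j$, and set
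\[
\gamma(s)=\sum_j\varrho_j\theta_j\,g_j\big((s-2^{-j})/\varrho_j\big).
\]
The wells are independent, and their supports are disjoint subintervals of $(0,1)$. The integer $K_j$ is chosen last, as large as needed. By \eqref{eq:g} we can make $\gamma\le0$ smooth and as small as we wish in $C^\infty$. Let $L_0$ be the two-phase medium with this interface, and $E_0(t)$ its propagator.

After a translation and a dilation by $\varrho_j$, Sections \ref{sec:well} and \ref{sec:rep} apply to the $j$th well. They cover the times $2^{-j-1}\le t\le1$. We transfer $f_z$, $\varpi$, $U$, $P_k$ and $\Pi$ to the original coordinates, preserving $L^2$ norms, and drop the index $j$. This only changes constants by factors depending on $\varrho_j$. The functions $f_z$ and $U(t,\cdot,z)$ are then supported in $|x|\le3$.

For $0\le\beta\le\beta_0$ let
\[
\Phi_\beta(y)=(y_1+\beta\Theta(y_1),\,y_2),\qquad \mathsf Cv=v\circ\Phi_\beta,
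\]
where $\Theta\in C_c^\infty(\R)$ and $\Theta(y_1)=y_1^2$ for $|y_1|\le10$. We fix $\beta_0>0$ so small that $\Phi_\beta$ is a diffeomorphism moving points by at most $1$, and $\|\mathsf C^{\pm1}\|\le1.1$. The operator $L=\mathsf CL_0\mathsf C^{-1}$ is a piecewise smooth medium. With $J=1+\beta\Theta'$, its coefficients are $w=J\,c^{-2}\circ\Phi_\beta$ and $H=\operatorname{diag}(1/J,J)$.

For Theorem \ref{thm:main}(ii) we take $\beta$ uniformly distributed, independently of the heights. For the other two statements we take $\beta=0$.

We shall show that, outside an event of probability $o(1)$ as $K_j\to\infty$,
\begin{equation}\label{eq:goal}
\cN(\Lambda,t,1/10)\ge\la^{2\fs_0-O(\delta)}\qquad\text{for all }2^{-j-1}\le t\le1,\qquad\text{where }\Lambda=K\la .
\end{equation}
Here $\fs_0$ is $2$, $7/4$ or $3/2$, according to the statement being proved. The exceptional event depends only on $\beta$ and the $j$th well. Choose $K_j$ so that it has probability at most $2^{-j-1}$. Some realization then avoids all these events. Since $\Lambda\le\la^{1+\delta}$ and $\delta_j\to0$, this proves the theorems.

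\subsection{Testing a sparse matrix}

Let $\|\mathbf E-B\|\le1/10$, where $\mathbf E$ is the matrix at resolution $\Lambda$. Let $S$ be the set of nonzero entries of $B$. We may assume $|S|\le\la^4$. Note that $\|B\|\lesssim1$. Put
\[
G_{n'}(z)=\varpi(z)\ip{\mathsf Cf_z}{\psi_{n'}},\qquad\text{so that}\qquad\sum_{n'}\|G_{n'}\|^2\le1.21+o(1).
\]
If $\beta=0$ is fixed, put $F_n=\psi_n$. In the case of random $\beta$, put
\[
F_n=\mathsf C^{-1}(\chi_*Q_\Lambda^*\psi_n),
\]
where $0\le\chi_*\le1$ is supported in $|y|\le10$ and equals $1$ for $|y|\le5$. In both cases $\sum_n|\ip v{F_n}|^2\le1.21\|v\|^2$.

By conservation of energy, $\mathsf Cf_z$ and $E(t)\mathsf Cf_z=\mathsf CE_0(t)f_z$ have $H^1$ norm $O(\la)=o(\Lambda)$. So the frequency cutoffs $\chi(D/\Lambda)$ change these functions, and their products with $\chi$, by $o(1)$. The spatial cutoffs equal $1$ on the relevant supports. From \eqref{eq:pairing} we obtain
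\[
\sum_{n,n'}\mathbf E_{nn'}\ip{F_n\otimes G_{n'}}{U(t)}=\tfrac12+o(1),
\]
where the sum over $n'$ is taken first. Replacing $\mathbf E$ by $B$ changes the left side by at most $0.121+o(1)$. Hence
\begin{equation}\label{eq:test}
\Big|\sum_{(n,n')\in S}B_{nn'}\ip{F_n\otimes G_{n'}}{U(t)}\Big|\ge\frac13 .
\end{equation}

Suppose now that a sum of this form, possibly with other functions $F_n$, has modulus at least $1/4$. Suppose also that
\begin{equation}\label{eq:entry}
|\ip{F_n\otimes G_{n'}}{U(t)}|\lap\la^{-\fs_0}(\|G_{n'}\|+\la^{-10})\qquad\text{for all }n,n' .
\end{equation}
The columns of $B$ are bounded in $\ell^2$, so $\sum_{n,n'}|B_{nn'}|^2\|G_{n'}\|^2\lesssim1$. The Cauchy--Schwarz inequality gives
\[
1\lap\la^{-\fs_0}\big(|S|^{1/2}+\la^{-10}|S|\big),
\]
and \eqref{eq:goal} follows.

\subsection{Proof of Theorems \ref{thm:curvelets} and \ref{thm:main}(iii)}

Apply Lemma \ref{lem:sum} to the functionals
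\begin{equation}\label{eq:functionals}
V\longmapsto\la^{\fs_0-C\delta}\,\frac{\ip V{F_n\otimes G_{n'}}}{\|G_{n'}\|+\la^{-10}},
\end{equation}
where $C$ is a large absolute constant. The first hypothesis of the lemma holds with $A=30$, by the bounds on $(F_n)$ and $(G_{n'})$ just noted. For curvelets and $\fs_0=2$, the second hypothesis is Lemma \ref{lem:curv}. For an arbitrary frame and $\fs_0=3/2$, it is \eqref{eq:gram2}. In both cases we obtain \eqref{eq:entry}, for all $t$, with probability $1-o(1)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

The next lemma says that a fixed function can concentrate on a thin frequency shell only for few values of $\beta$.

\begin{lemma}\label{lem:shell}
Let $v\in L^2$ be supported in $|y|\le10$, and let $F_\beta=v\circ\Phi_\beta^{-1}$. Then
\[
\int_0^{\beta_0}\sum_k\|P_kF_\beta\|^6\,d\beta\lesssim\la^{-1}\|v\|^6 .
\]
\end{lemma}

\begin{proof}
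Let $\tilde v(y_1,\xi_2)$ be the Fourier transform of $v$ in $y_2$. Then
\[
\hat F_\beta(\xi)=\int e^{-i(\xi_1y_1+\beta\xi_1y_1^2)}\,\tilde v(y_1,\xi_2)(1+2\beta y_1)\,dy_1 .
\]
The restriction theorem for the parabola \cite{Str} states that $\int e^{-i(by+b'y^2)}u(y)\,dy$ has norm at most $C\|u\|_2$ in $L^6(db\,db')$. Apply it to $\tilde v$ and to $y_1\tilde v$, with $b=\xi_1$ and $b'=\beta\xi_1$. For each $\xi_2$ we get
\[
\int_0^{\beta_0}\!\!\int_{\xi_1\gtrsim\la}|\hat F_\beta(\xi)|^6\,d\xi_1\,d\beta\lesssim\la^{-1}\|\tilde v(\cdot,\xi_2)\|^6 .
\]
For fixed $\xi_2$, the shells meet the $\xi_1$-line in disjoint intervals of length $O(1)$. Use H\"older's inequality on these intervals and Minkowski's inequality in $\xi_2$. The norm of $\|P_kF_\beta\|^2$ in $L^3(d\beta;\ell^3_k)$ is then at most a constant times
\[
\int\la^{-1/3}\|\tilde v(\cdot,\xi_2)\|^2\,d\xi_2\lesssim\la^{-1/3}\|v\|^2 .\qedhere
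\]
\end{proof}

Let $C_1$ be a large absolute constant. Split $PF_n=F_n^\flat+F_n^\sharp$, where $F_n^\sharp$ is the sum of those $P_kF_n$ for which
\[
\|P_kF_n\|^2>\la^{-1/2+C_1\delta}.
\]
We have $\|Q_\Lambda^*\psi_n\|\le1$ and $\sum_n\|Q_\Lambda^*\psi_n\|^2=\|Q_\Lambda\|_{HS}^2\lesssim\Lambda^2$. So Lemma \ref{lem:shell} gives
\[
\int_0^{\beta_0}\sum_n\|F_n^\sharp\|^2\,d\beta\le\la^{1-2C_1\delta}\int_0^{\beta_0}\sum_{n,k}\|P_kF_n\|^6\,d\beta\lesssim\la^{2+2\delta-2C_1\delta}.
\]
Outside a set of $\beta$ of measure $o(1)$, therefore,
\begin{equation}\label{eq:sharp}
\sum_n\|F_n^\sharp\|^2\le\la^{2+3\delta-2C_1\delta}.
\end{equation}
Fix such a $\beta$. The functions $F_n^\flat$, $F_n^\sharp$ and $G_{n'}$ do not depend on the heights.

Since $(1-P)U$ is negligible, we may replace $F_n$ by $PF_n$ in \eqref{eq:test}. Next we remove the $F_n^\sharp$. Apply Lemma \ref{lem:sum} to a suitable multiple of the single map
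\[
V\longmapsto\big(\ip{V(\cdot,z)}{F_n^\sharp}\big)_{n,z}\in L^2(dz;\ell^2).
\]
By \eqref{eq:gram1} and \eqref{eq:sharp}, with probability $1-o(1)$ and for all $t$,
\[
\int\sum_n|\ip{U(t,\cdot,z)}{F_n^\sharp}|^2\,dz\lap\la^{-2}\cdot\la^{2+3\delta-2C_1\delta}.
\]
The loss hidden in $\lap$ does not depend on $C_1$, so the left side is $o(1)$ once $C_1$ is large. As $B$ is bounded on $\ell^2$, the $F_n^\sharp$ contribute $o(1)$ to \eqref{eq:test}. The sum in \eqref{eq:test} therefore has modulus at least $1/4$ when $F_n$ is replaced by $F_n^\flat$.

For a fixed frequency $\xi'$ in $z$, the projection $\Pi$ retains $\lap1$ shells in $\xi$. On each of them $F_n^\flat$ has squared norm $\lap\la^{-1/2}$. Thus
\[
\|\Pi(F_n^\flat\otimes G_{n'})\|^2\lap\la^{-1/2}\|G_{n'}\|^2,
\]
and \eqref{eq:gram2} becomes
\[
\sum_a|\ip{U_a(t)}{F_n^\flat\otimes G_{n'}}|^2\lap\la^{-7/2}\|G_{n'}\|^2 .
\]
Apply Lemma \ref{lem:sum} to the functionals \eqref{eq:functionals}, with $F_n^\flat$ in place of $F_n$ and $\fs_0=7/4$. Its first hypothesis holds because $\sum_n\|F_n^\flat\|^2\lesssim\Lambda^2$. We obtain \eqref{eq:entry}, and hence \eqref{eq:goal}. \qed

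\section{Discussion}

The lower bounds are worst-case statements. They concern approximation in operator norm, along a sequence of resolutions, and the data that defeat a sparse matrix are beams at nearly grazing incidence. The picture of one reflected and one refracted curvelet is not contradicted for rays that meet the interface at a fixed noncritical angle.

Our interface is $C^\infty$, but it has a point where it is flat to infinite order. We do not determine the exponent of a fixed analytic or strictly convex interface. The media in Theorem \ref{thm:main}(ii) are anisotropic. For isotropic media and arbitrary frames we prove only the exponent $3/2$. We have also not treated the lower bounds in higher dimensions.

Finally, the theorems concern a single matrix in a frame chosen independently of the medium. They do not apply to the eigenbasis of $L$, and they do not exclude writing the propagator as a long product of sparse matrices. A fast solver for general layered media has to use some freedom of this kind.

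\section{Appendix}

\subsection{Proof of Lemma \ref{lem:rays}}\label{sec:app1}

\emph{Existence.} Let $(s_i,y_i)$ be the point with parameter $\sigma_i$ on the extended lenslet $(i,a_i)$. Let $(s_0,y_0)$ and $(s_{m+1},y_{m+1})$ be the endpoints, and let $\eta_i$ be the slope of the segment from the $i$th point to the next. The law of reflection reads
\begin{equation}\label{eq:law}
p'(s_i)-\alpha\sigma_i=\Xi(\eta_{i-1},\eta_i),
\end{equation}
where
\[
\Xi(\eta,\eta')=\theta^{-1}\tan\big(\tfrac12\arctan\theta\eta+\tfrac12\arctan\theta\eta'\big)=\tfrac12(\eta+\eta')+O(\theta^2).
\]
This is a fixed point equation $\sigma=\mathcal T(\sigma)$, with $\mathcal T_i=\alpha^{-1}(p'(s_i)-\Xi(\eta_{i-1},\eta_i))$.

Let the normalized variables range over the complex $\frac1{100}$-neighborhood of their real domain, and let $\sigma$ range over the polydisc $|\sigma_i|\le R''$. For $K$ large in terms of $R''$, we have $s_i=i+O(\alpha)$, $y_i=p(i)+O(\alpha)$ and $\eta_i=\bar\eta_i+O(\alpha)$, with constants independent of $R''$. Since $\bar\eta_{i-1}+\bar\eta_i=2p'(i)$, it follows that $|\mathcal T_i|\le C$. We take $R''=2C+2$.

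The component $\mathcal T_i$ depends only on $\sigma_{i-1},\sigma_i,\sigma_{i+1}$, and its derivatives in these variables are $O(\ell/\alpha)=O(1/K)$. So $\mathcal T$ is a contraction. Its fixed point is holomorphic in the parameters, and real when they are real.

The length is stationary in the $\sigma_i$. Hence $\nabla_x\phi_a$ and $-\nabla_z\phi_a$ are the directions of the last and first segments, and
\[
\partial\phi_a/\partial h_{i,a_i}=-\theta^2\alpha\ell\,(\eta_i-\eta_{i-1}+O(\theta^2)).
\]
Since $\bar\eta_i-\bar\eta_{i-1}=1$, this proves part 1.

\emph{Upper bound in \eqref{eq:sep}.} Let $m=M-j$ be the last position at which $a$ and $b$ differ. The case $j=0$ is trivial. Otherwise let $D_i$ be the modulus of the difference between the two values of $\sigma_i$, with $D_{M+1}=0$. For $i\ge m+2$ the two words have the same map $\mathcal T_i$, so
\[
D_i\lesssim K^{-1}(D_{i-1}+D_i+D_{i+1}).
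\]
Downward induction gives $D_i\lesssim K^{-1}D_{i-1}$ for these $i$. As $D_{m+1}\lesssim1$, we get $D_M\lesssim K^{1-j}$. The last reflection points therefore differ by $O(\ell K^{1-j})$, and so do the final directions.

\emph{Lower bound in \eqref{eq:sep}.} Now both paths are true billiard trajectories above the graph of $g$. Let $D_i'$ be the sum of the absolute differences of their values of $s_i$ and of $\eta_i$. By \eqref{eq:g}, the slope of a ray differs from that of the mirror it meets by $\frac12+o(1)$. So the point where a ray meets a mirror is a Lipschitz function of the ray.

The two paths end at the same point $x$, so $D_M'$ is bounded by a constant times the difference of the final slopes. For $i>m$ they are reflected by the same lenslet, on which $g''=1-K$. Following them backward, \eqref{eq:law} gives $D_{i-1}'\lesssim KD_i'$. At mirror $m$ they have regular reflections on different lenslets, so $D_m'\ge2\ell/K$.

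The final slopes therefore differ by $\gtrsim K^{-j-4}$. The final directions differ by $\gtrsim\theta K^{-j-4}$, which exceeds $K^{-j}/\kappa$. The statements for $\nabla_z$ follow by reversing the paths. \qed

\subsection{Proof of Lemma \ref{lem:wkb}}\label{sec:app2}

The construction is ordinary geometrical optics. What has to be checked is that the losses in $\kappa$ do not accumulate from one mirror to the next.

\emph{Step 1: the pencils.} Let $a$ have length $m\ge1$, and let $X(\sigma)$ be the point of lenslet $(m,a_m)$ with parameter $\sigma$. Apply Lemma \ref{lem:rays} to the first $m-1$ letters and the endpoint $X(\sigma)$. The incoming slope is holomorphic for $|\sigma|\le2$, with derivative $O(\ell)$. By \eqref{eq:law}, the outgoing slope $\eta(\sigma)$ satisfies
\[
\eta'(\sigma)=-2\alpha(1+O(1/K)).
\]
Write the outgoing rays as $x=X(\sigma)+r\omega_a(\sigma)$, where $r\ge0$ and $|\omega_a|=1$. The component of $X'$ normal to the ray is $-\frac12\ell\theta(1+o(1))$, and the angle of $\omega_a$ has derivative $-2\alpha\theta(1+o(1))$. So the Jacobian of $(\sigma,r)\mapsto x$ has modulus
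\begin{equation}\label{eq:jac}
2\alpha\theta\,(1+o(1))\,(r+\rho(\sigma)),\qquad\rho=\frac{1+o(1)}{4K}.
\end{equation}
At fixed $s$ the height of a ray is strictly monotone in $\sigma$, so the rays do not cross. The phase is $\phi_a=\phi_a(X(\sigma))+r$, and $\Delta\phi_a=1/(r+\rho)$.

For the empty word we start the pencil on the circle $|x-z|=\frac14$. Then $\rho=\frac14$, $\eta'=\alpha$, and the Jacobian is comparable to $\alpha\theta(r+\rho)$.

Let $\mathcal S(\fa)$ be the class of functions whose derivatives of order $l$ are $O(\fa\kappa^l)$. The derivatives are taken in $\sigma$, $r$, $h$ and the normalized coordinates of $z$. In the coordinates $(\sigma,r)$, the Laplacian has coefficients that are holomorphic and $O(\kappa)$ on a complex neighborhood of radius $1/\kappa$. They therefore belong to $\mathcal S(\kappa)$.

\emph{Step 2: transport.} We take amplitudes of the form
\[
A=\sum_{j=0}^{100}k^{-j}A_j,\qquad A_j=\Big(\frac\rho{\rho+r}\Big)^{1/2}B_j(\sigma,r).
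\]
The transport equations $(2\partial_r+\Delta\phi_a)A_j=i\Delta A_{j-1}$ become
\[
B_j(\sigma,r)=B_j(\sigma,0)+\int_0^r\mathcal LB_{j-1}\,dr',
\]
where $\mathcal L$ is a second-order operator with coefficients in $\mathcal S(\kappa)$.

Let $C_*$ be a large absolute constant. We say that the data at $r=0$ have \emph{order} $\fa$ if they are supported in $|\sigma|<1$ and $B_j(\cdot,0)\in\mathcal S(\kappa^{C_*j}\fa)$ for all $j$. Then $B_j\in\mathcal S(\kappa^{C_*j}\fa)$ for $0\le r\le T+2$. The amplitude depends linearly on the data, and is carried by the rays issued from their support. For small $\delta$ we have $\kappa^{C_*}\le\la^{1/2}$, and then
\[
(\Delta+k^2)(e^{ik\phi_a}A)=O(\la^{-30}).
\]
For $m\ge1$ and $r\gtrsim1$, the factor $(\rho/(\rho+r))^{1/2}$ belongs to $\mathcal S(K^{-1/2})$.

We start the empty word with the data $B_0=\fa_0\chi_0$ and $B_j=0$ for $j>0$. This gives part 1. We shall show by induction that a word of length $m\ge1$ has data of order $\fa_{m-1}$. In all cases it then follows that
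\begin{equation}\label{eq:far}
A_j\in\mathcal S(\kappa^{C_*j}\fa_m)\qquad\text{for }r\gtrsim1 .
\end{equation}
In Cartesian coordinates this is an amplitude of size $\fa_m$. We let $u_a$ be the corresponding pulse.

\emph{Step 3: selecting the next lenslet.} Let $m<M$ and $b\in\cA$. Let $\sigma'$ be the parameter at which the ray $\sigma$ meets lenslet $(m+1,b)$. The equation for $\sigma'$ has derivative comparable to $\ell$ in $\sigma'$, and $O(\alpha)$ in the other variables. So, wherever $|\sigma'|\le1$, it is holomorphic and bounded on a neighborhood of radius comparable to $1/K$. Hence $\chi_2(\sigma')\in\mathcal S(1)$.

Define $u_a^b$ by multiplying the data of $u_a$ by $\chi_2(\sigma')$. The cutoffs for different $b$ have disjoint supports. So $v_a=u_a-\sum_bu_a^b$ has data of the same order as $u_a$.

The abscissa at which the ray $\sigma$ lands on the graph of $g$ is monotone in $\sigma$, with derivative comparable to $\alpha$. Thus the pencil meets $O(K)$ lenslets. On each of them $\chi_2\ne1$ only on a length $O(\ell/K)$. The data of $v_a$ are therefore supported on a set of $\sigma$ of measure $O(1/K)$. By \eqref{eq:profile}, \eqref{eq:jac} and \eqref{eq:far},
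\[
\|v_a\|_e^2\lesssim\fa_m^2\cdot\alpha\theta\cdot K^{-1}=K^{-m-1}.
\]
This proves part 3.

\emph{Step 4: total reflection.} Let $A_j^-$ be the amplitudes of $u_a^b$. Restrict them to lenslet $(m+1,b)$ and express them in terms of $\sigma'$. By Lemma \ref{lem:rays}, the coordinates $(\sigma,r)$ are bounded holomorphic functions of $\sigma'$, $h$ and the normalized $z$, on a neighborhood of \emph{fixed} size. Their derivatives of every order are thus $O(1)$. So this substitution preserves the classes $\mathcal S$, with the same $\kappa$. By \eqref{eq:far}, the restrictions belong to $\mathcal S(\kappa^{C_*j}\fa_m)$.

Let $n$ be the signed distance to the lenslet, positive above it. On the lenslet the incoming and outgoing phases have a common value $\phi(\sigma')$. Their normal derivatives are $-\omega_n$ and $\omega_n$, where $\omega_n\asymp\theta$. Since $c_*>1$, the number
\[
\nu=(1-\omega_n^2-c_*^{-2})^{1/2}
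\]
is positive and bounded below. In the lower medium we use the evanescent wave
\[
e^{ik\phi(\sigma')+\nu Y}\sum_{j=0}^{100}k^{-j}p_j(\sigma',Y),\qquad Y=kn\le0,
\]
where each $p_j$ is a polynomial in $Y$.

Substitute this in $(c_*^2\Delta+k^2)u=0$ and expand the coefficients of $\Delta$ in powers of $n=Y/k$. We obtain
\[
(\partial_Y^2+2\nu\partial_Y)p_j=\sum_{i<j}\mathcal M_{j-i}\,p_i .
\]
Here $\mathcal M_l$ is a differential operator with coefficients polynomial in $Y$. It maps polynomials with coefficients in $\mathcal S(\fa)$ to polynomials with coefficients in $\mathcal S(\kappa^{Cl}\fa)$, for an absolute $C$. The operator on the left maps polynomials onto polynomials, and its kernel consists of the constants. So $\partial_Yp_j$ is determined by the $p_i$ with $i<j$, while $p_j(\sigma',0)$ is free.

Let $A_j^+$ be the outgoing amplitudes. Continuity of $u$ and $\partial_nu$ at $n=0$ requires
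\[
p_j=A_j^++A_j^-,\qquad i\omega_n(A_j^+-A_j^-)+\partial_n(A_{j-1}^++A_{j-1}^-)=\nu p_j+\partial_Yp_j .
\]
Therefore
\[
A_j^+=\frac{i\omega_n+\nu}{i\omega_n-\nu}\,A_j^-+\frac{\partial_Yp_j-\partial_n(A_{j-1}^++A_{j-1}^-)}{i\omega_n-\nu}\qquad\text{on the lenslet.}
\]
The first coefficient belongs to $\mathcal S(1)$. The second term involves only amplitudes of index $i<j$, with a loss of at most $\kappa^{C(j-i)}$ for an absolute $C$. If $C_*$ was chosen large enough, these equations determine outgoing data of order $\fa_m$. The data are supported in the support of $\chi_2$, and involve no new height except $h_{m+1,b}$. We use them to define $u_{ab}$, which closes the induction.

\emph{Step 5: conclusion.} Add three waves: the incoming wave, on the part of each ray up to the lenslet; the outgoing wave; and the evanescent wave, cut off smoothly at depth $\la^{-1/2}$. Superpose them in $k$ as in \eqref{eq:pulse}. For $m+\frac12\le t\le m+\frac32$, these waves meet the interface only on lenslet $(m+1,b)$.

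Their sum satisfies the wave equation on both sides up to $O(\la^{-20})$. It satisfies the transmission conditions up to $O(\la^{-20})$, together with three derivatives. A correction supported near the lenslet makes these conditions exact, and leaves an error $O(\la^{-15})$ in the equation. Because of the factor $\zeta(x_1-t)$, only $u_a^b$ is present at time $m+\frac12$, and only $u_{ab}$ at time $m+\frac32$. Duhamel's formula gives part 2.

After the last mirror the rays stay above the graph of $g$, and they lie in $x_2>0$ once $x_1\ge M+1$. They never meet the interface again, so part 4 follows in the same way. \qed

\begin{thebibliography}{99}

\bibitem{AN} N. Anantharaman, S. Nonnenmacher, Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold, \emph{Ann. Inst. Fourier} \textbf{57} (2007).

\bibitem{ADSU} F. Andersson, M. V. de Hoop, H. F. Smith, G. Uhlmann, A multi-scale approach to hyperbolic evolution equations with limited smoothness, \emph{Comm. PDE} \textbf{33} (2008).

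\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, \emph{Physica D} \textbf{43} (1990).

\bibitem{CHKU} P. Caday, M. V. de Hoop, V. Katsnelson, G. Uhlmann, Reconstruction of piecewise smooth wave speeds using multiple scattering, arXiv:1801.03144.

\bibitem{CD} E. J. Cand\`es, L. Demanet, The curvelet representation of wave propagators is optimally sparse, \emph{Comm. Pure Appl. Math.} \textbf{58} (2005); arXiv:math/0407210.

\bibitem{CF} A. C\'ordoba, C. Fefferman, Wave packets and Fourier integral operators, \emph{Comm. PDE} \textbf{3} (1978).

\bibitem{PG} V. H. de la Pe\~na, E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.

\bibitem{DY1} L. Demanet, L. Ying, Wave atoms and sparsity of oscillatory patterns, \emph{Appl. Comput. Harmon. Anal.} \textbf{23} (2007).

\bibitem{DY2} L. Demanet, L. Ying, Wave atoms and time upscaling of wave equations, \emph{Numer. Math.} \textbf{113} (2009).

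\bibitem{GL} K. Guo, D. Labate, Representation of Fourier integral operators using shearlets, \emph{J. Fourier Anal. Appl.} \textbf{14} (2008).

\bibitem{HR} A. Hassell, J. Rozendaal, $L^p$ and $\mathcal H^p_{FIO}$ regularity for wave equations with rough coefficients, arXiv:2010.13761.

\bibitem{IV} M. Ingremeau, M. Vogel, Emergence of Gaussian fields in noisy quantum chaotic dynamics, preprint, 2023.

\bibitem{Iv} O. Ivanovici, Counterexamples to the Strichartz inequalities for the wave equation in general domains with boundary, \emph{J. Eur. Math. Soc.} \textbf{14} (2012).

\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} \textbf{24} (1957).

\bibitem{RS} J. Rozendaal, R. Schippa, Local smoothing for rough wave equations, arXiv:2608.01440.

\bibitem{Sinai} Ya. G. Sinai, Dynamical systems with elastic reflections, \emph{Russian Math. Surveys} \textbf{25} (1970).

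\bibitem{Smith} H. F. Smith, A parametrix construction for wave equations with $C^{1,1}$ coefficients, \emph{Ann. Inst. Fourier} \textbf{48} (1998).

\bibitem{Str} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} \textbf{44} (1977).

\bibitem{Taylor1} M. E. Taylor, Reflection of singularities of solutions to systems of differential equations, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975).

\bibitem{Taylor2} M. E. Taylor, Grazing rays and reflection of singularities of solutions to wave equations, \emph{Comm. Pure Appl. Math.} \textbf{29} (1976).

\end{thebibliography}

\end{document}
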